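\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\Dh}{\mathrm{DH}}

\begin{document}
\title[Schubert structure constants in large rank]{Schubert structure constants, Okounkov cones and a law of large numbers in large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a law of large numbers for products of Schubert polynomials when the rank tends to infinity. For almost all pairs of permutations, the terms of the product, weighted by their principal specializations, lie asymptotically below one deterministic permutation of the same length. This forces the absolutely continuous part of any limit permuton to be deterministic. The result holds for the class of every irreducible subvariety of the flag variety whose monomials concentrate. The proof uses no Littlewood--Richardson rule. It relies on down-closed Okounkov cones and on an exact formula for the drift of a Monk random walk.
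\end{abstract}
\maketitle

\section{Introduction}

A basis $(b_w)$ of a commutative algebra is positive when its structure constants are nonnegative. A morphism $\varphi$ which is positive on the basis then turns each nonnegative combination $f=\sum c_wb_w$ into the probability distribution $c_w\varphi(b_w)/\varphi(f)$. For the Schur basis and $f=s_{(1)}^m$, one gets the marginals of the central random walks of Kerov and Vershik \cite{Ker}. When $f$ is a product of two Schur polynomials in many variables and $\varphi$ is the dimension, Biane \cite{Bi} and Bufetov and Gorin \cite{BG} showed that this distribution concentrates near one Young diagram (see also \cite{CNS}). Thus the Littlewood--Richardson rule becomes deterministic in large rank.

For $k$-Schur functions, Lecouvey and Tarrago \cite{LT} described the nonnegative morphisms and proved a law of large numbers for the corresponding alcove walks. Their method uses the Perron--Frobenius theorem for a matrix of size $k!$, so the rank is fixed. It is natural to ask whether a single product concentrates when the rank grows. By Peterson's isomorphism \cite{LS}, the $k$-Littlewood--Richardson coefficients include the structure constants of the cohomology of the flag variety of $\C^{k+1}$. We study the question for these constants, that is, for the basis of Schubert polynomials $\Sch_w$, with $\varphi$ the evaluation at $(1,1,\ldots)$.

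The proofs for Schur polynomials use operators which act diagonally on the basis, and we know no substitute for them here. Permuton limits have been obtained in related exactly solvable models \cite{Da,MPPY}, and conjectured for the Schubert measure in \cite{APP}. The support of a random product is studied in \cite{HHY}. We are not aware of an earlier law of large numbers for Schubert structure constants on the complete flag variety.

For a nonnegative combination $f=\sum c_w\Sch_w$, set
\[
\PP_f(w)=\frac{c_w\,\Sch_w(1)}{f(1)}.
\]
Let $\alpha$ be the exponent of a random monomial of $f$, so that $\E x^\alpha=f(x)/f(1)$. We call $f$ an \emph{irreducible class of rank $n$} when it involves only $w\in S_n$ and represents an irreducible subvariety of the flag variety of $\C^n$. For a sequence $(f_n)$ of such classes, consider the condition
\begin{equation}\tag{H}
\max_{k\le n}\ \Var(\alpha_1+\cdots+\alpha_k)=o(n^4).
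\end{equation}
Write $r_w(k,j)=\#\{a\le k: w(a)\le j\}$. Recall that $w\le w'$ in the Bruhat order if and only if $r_{w'}\le r_w$, and that $w\le w'$ and $\ell(w)=\ell(w')$ imply $w=w'$. Our main result gives the asymptotic form of these two relations.

\begin{theorem}\label{Th_main}
Let $f_n$ be irreducible classes of rank $n$ satisfying {\rm(H)}, and let $w_n$ have law $\PP_{f_n}$. There exist deterministic $\overline w_n\in S_n$ with the following properties.
\begin{enumerate}
\item We have $\ell(\overline w_n)=\ell(w_n)+o(n^2)$, and $\max(r_{\overline w_n}-r_{w_n})=o(n)$ in probability.
\item Assume that along a subsequence $\overline w_n$ converges to a permuton $\overline\mu$ and $w_n$ converges in law to a random permuton $\mu$. Then almost surely $\mu$ and $\overline\mu$ have the same absolutely continuous part, and their distribution functions agree on both supports. In particular $\mu=\overline\mu$ as soon as one of them has a density or has full support.
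\item If $w_n$ has a bounded number of descents, then $\max|r_{\overline w_n}-r_{w_n}|=o(n)$ in probability.
\end{enumerate}
\end{theorem}

Condition (H) concerns monomials only, so it is stable under products. Call a permuton $\mu$ \emph{indecomposable} if bounded measurable functions $\delta,\delta'$ with $\delta(x)=\delta'(y)$ for $\mu$-almost all $(x,y)$ are necessarily constant. This is the case for every permuton with positive density.

\begin{corollary}\label{Cor_prod}
Fix $q$ sequences $u_n^{(1)},\ldots,u_n^{(q)}\in S_n$. Assume that each of them either converges to an indecomposable permuton or has at most one descent. Then Theorem \ref{Th_main} applies, in rank $qn$, to $\Sch_{u_n^{(1)}}\cdots\Sch_{u_n^{(q)}}$. In particular it applies almost surely to $\Sch_{u_n}\Sch_{v_n}$ when $u_n$ and $v_n$ are uniform random permutations.
\end{corollary}

These are concentration statements. We do not compute $\overline w_n$, and we do not prove that it converges.

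The paper is organized as follows. Section 2 contains background on Schubert polynomials. In Section 3 we bound the barycenters of down-closed Okounkov cones, and in Section 4 we use this bound to establish (H). Section 5 introduces functions $m_j$ on $S_n$ and proves that they concentrate under $\PP_f$. In Section 6 we recover $r_w$ as the drift of $m_j$ along a Monk walk. Section 7 derives the statements on permutons and products, and Section 8 lists open questions.

\section{Schubert polynomials and irreducible classes}

\subsection{Schubert polynomials}
We refer to \cite{Mac,KM} for this material. A permutation $w$ is identified with the matrix having its ones at $(a,w(a))$. We write $w=u\cdot v$ when $w$ is the matrix product of $u$ and $v$ and $\ell(w)=\ell(u)+\ell(v)$. Set
\[
\Sch_w(x|y)=\sum_P\prod_{(a,b)\in P}(x_a+y_b),\qquad \Sch_w(x)=\Sch_w(x|0),
\]
where $P$ runs over the reduced pipe dreams of $w$. The Cauchy and Monk formulas read
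\begin{align}
\Sch_w(x|y)&=\sum_{w=u\cdot v}\Sch_u(x|-z)\,\Sch_v(z|y),\label{Cauchy}\\
(x_a+z_{u(a)})\,\Sch_u(x|z)&=\sum_{u'}\epsilon_a(u,u')\,\Sch_{u'}(x|z).\label{Monk}
\end{align}
Here $u'$ runs over the Bruhat covers of $u$ in $S_\infty$ obtained by exchanging the entries in positions $a$ and $b$ for some $b$, and $\epsilon_a(u,u')$ is the sign of $b-a$.

The span $\mathcal H_n$ of the $\Sch_w$, $w\in S_n$, is also the span of the monomials $x^\alpha$ with $\alpha_a\le n-a$. For $f=\sum c_w\Sch_w$ put $f_u=\sum_{w=u\cdot v}c_w\Sch_v$, so that
\begin{equation}\label{Newton}
f(x)=\sum_u\Sch_u(x|-z)f_u(z).
\end{equation}

\subsection{Irreducible classes}
Let $G=GL_n(\C)$, let $B$ and $B_-$ be its upper and lower triangular subgroups, and let $\Fl_n=B_-\backslash G$. A point $y\in\Fl_n$ is the flag $(y_a)$ spanned by the first rows of a matrix. Put $\eta_a=-c_1(y_a/y_{a-1})$. The matrix Schubert variety $X_w=\overline{B_-wB}\subset\Mat_n$ has multidegree $\Sch_w(x|y)$ when the entry $(a,b)$ has weight $x_a+y_b$. If $Y\subset\Fl_n$ has class $f(\eta)$ with $f\in\mathcal H_n$, the formula for the class of the diagonal gives
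\begin{equation}\label{diag}
\int_Y\prod_{a<b}(x_a-\eta_b)=f(x).
\end{equation}
Set $L_k=x_1+\cdots+x_k$. The \emph{truncation} of a polynomial to rank $n$ is obtained by deleting the terms $\Sch_w$ with $w\notin S_n$.

\begin{lemma}\label{Lem_irr}\
\begin{enumerate}
\item An irreducible class of rank $n$ is one in every larger rank.
\item If $u_1,\ldots,u_q\in S_n$, then $\Sch_{u_1}\cdots\Sch_{u_q}$ is an irreducible class of rank $qn$.
\item If $f$ is an irreducible class of rank $n$ and the truncation of $fL_k^2$ is nonzero, then the truncation of $fL_k$ is an irreducible class.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be irreducible with class $f$. The vector bundle over $Y$ of matrices whose $a$-th row lies in $y_a$ for all $a$ maps birationally onto a variety $X\subset\Mat_n$, whose multidegree is $f$ by (\ref{diag}). Conversely, an irreducible $B_-$-stable subvariety of $\Mat_n$ which meets $G$ defines an irreducible subvariety of $\Fl_n$, whose class is its multidegree evaluated at $\eta$. We get (1) by adding free rows and columns to $X$, and (2) by adding free rows to $X_{u_1}\times\cdots\times X_{u_q}\subset\Mat_{n\times qn}$. In (3), the image of $Y$ in the $k$-th Grassmannian has dimension at least two, so Bertini's theorem applies.
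\end{proof}

\subsection{Permutons}
A permuton is a probability measure $\mu$ on $[0,1]^2$ with uniform marginals. Let $F_\mu$ be its distribution function. A sequence $w_n\in S_n$ converges to $\mu$ when $r_{w_n}(\lfloor nx\rfloor,\lfloor ny\rfloor)/n$ tends to $F_\mu(x,y)$. The convergence is then uniform, and
\begin{equation}\label{length}
\frac{\ell(w_n)}{n^2}\longrightarrow\frac12-\int F_\mu\,d\mu .
\end{equation}
The space of permutons is compact. The marginals being uniform, we have $\int F_\mu\,d\mu'=\int F_{\mu'}\,d\mu$ for any two permutons.

\section{Down-closed Okounkov cones}

\subsection{Stability of barycenters}
Consider a real vector space with coordinates $(z,c)$, where $c=(c_e)_{e\in\mathcal E}$. A convex set $\Delta\subset\{c\ge0\}$ is \emph{down-closed} if $(z,c)\in\Delta$ and $0\le c'\le c$ imply $(z,c')\in\Delta$. Fix a linear form $\deg$ in $z$. Let $\PP_\Delta$ be the probability measure on $\Delta$ with density proportional to $e^{-\deg}$, which we assume integrable, and put
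\[
\Sigma(\Delta)=\sum_e\E_\Delta c_e^2 .
\]
The next lemma follows the transport arguments of \cite{Kl,CG}.

\begin{lemma}\label{Lem_Knothe}
Let $A\subset\Delta$ be down-closed convex sets of the same dimension.
\begin{enumerate}
\item We have
\[
\sum_e|\E_Ac_e-\E_\Delta c_e|\le4\Big(\big(\Sigma(A)+\Sigma(\Delta)\big)\log\frac1{\PP_\Delta(A)}\Big)^{1/2}.
\]
\item If $Z=\sum a_ec_e$ with $|a_e|\le1$, then $\E_\Delta|Z-\E_\Delta Z|\le24\,\Sigma(\Delta)^{1/2}$.
\item If the linear form $L$ has coefficient $\pm1$ on $c_e$, then $\E_\Delta c_e^2\le3\,\sd_\Delta(L)\,\E_\Delta c_e$, where $\sd$ is the standard deviation.
\end{enumerate}
\end{lemma}

\begin{proof}
We discard the $c_e$ which vanish on $\Delta$ and work in the affine span of $\Delta$.

(1): Put $p=\PP_\Delta(A)$. Let $T$ be the Knothe map from $\PP_A$ to $\PP_\Delta$, with the coordinates $z$ taken first, and let $t_i>0$ be the diagonal entries of its triangular Jacobian. The map $(\mathrm{id}+T)/2$ is injective from $A$ into $\Delta$. Changing variables by this map and using the Jacobian equation of $T$, we get
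\[
1\ge p^{1/2}\,\E_A\prod_i\frac{1+t_i}{2\sqrt{t_i}}.
\]
Set $\phi(t)=\log\frac{1+t}{2\sqrt t}\ge0$. Jensen's inequality gives $\sum_e\E_A\phi(t_e)\le\frac12\log(1/p)$.

Fix $e$ and condition on the coordinates preceding $c_e$. Under $\PP_A$, the conditional density $g$ of $c_e$ is log-concave and nonincreasing on $[0,\infty)$. Let $m$ be its mean. The hazard rate of $g$ is nondecreasing and $g\le g(0)$, so $\int_s^\infty g\le g(s)/g(0)\le2m\,g(s)$. The target conditional law is also supported on an interval starting at $0$, hence $T_e=0$ at $c_e=0$. Thus $c_e-T_e=\int_0^{c_e}(1-t_e)$. Since $(1-t)_+^2\le8\phi(t)$, we obtain
\[
\E_Ac_e-\E_\Delta c_e\le2\,\E_A\big[m(1-t_e)_+\big]\le2\big(8\,\E_Ac_e^2\ \E_A\phi(t_e)\big)^{1/2}.
\]
As $\phi(1/t)=\phi(t)$, the same argument for $T^{-1}$ bounds the opposite difference, with $\E_\Delta c_e^2$ in place of $\E_Ac_e^2$. We sum over $e$ and apply the Cauchy--Schwarz inequality.

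(2): Assume first that $a\ge0$ and $Z\ne0$, and let $M$ be the median of $Z$. The set $A=\Delta\cap\{Z\le M\}$ is down-closed and has probability $1/2$. Moreover $\E_\Delta|Z-M|=\E_\Delta Z-\E_AZ$, which is at most $6\,\Sigma(\Delta)^{1/2}$ by (1). In general we split $a$ into its positive and negative parts.

(3): Given the other coordinates, $c_e$ is uniform on an interval starting at $0$. Hence $\E c_e^2\le4\Var(L)$. Being nonnegative and log-concave, $c_e$ also satisfies $\E c_e^2\le2(\E c_e)^2$. We take the geometric mean of the two bounds.
\end{proof}

\subsection{Cones attached to translation invariant algebras}
Let $H$ be a product of copies of $G$ and $B_-$, with diagonal torus $\mathbb T$. Let $E_e$, $e\in\mathcal E$, be the off-diagonal matrix units of its Lie algebra, and $\beta_e$ their weights. Let $\Gamma$ be an irreducible variety.

Consider a multigraded algebra $\mathcal R=\bigoplus_m\mathcal R_m$, where each $\mathcal R_m$ is a finite-dimensional space of regular functions on $H\times\Gamma$, stable under left translations by $H$, and the product is pointwise. We assume that $\mathcal R$ lies in a finitely generated algebra of this kind, and that a linear form $\deg$ is positive on the degrees of the generators. A function $\psi$ has weight $\chi$ when $\psi(tg,\cdot)=t^\chi\psi(g,\cdot)$ for $t\in\mathbb T$. With $d$ the transcendence degree of $\mathcal R$, the weighted Duistermaat--Heckman measure is
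\[
\Dh(\mathcal R)=\lim_{s\to\infty}s^{-d}\sum_{m,\chi}\dim\mathcal R_{m,\chi}\ e^{-\deg(m)/s}\,\delta_{(m,\chi)/s}.
\]
We use the same notation for any finitely generated multigraded algebra. For the coordinate ring of a subvariety of a vector space, the Laplace transform of this measure is the multidegree divided by the product of the weights of the coordinates.

The down-closedness below is a familiar property of essential monomials \cite{FFL} and of generic infinitesimal Okounkov bodies \cite{FL}.

\begin{proposition}\label{Prop_cone}
There is a down-closed convex cone $\Delta(\mathcal R)$ with the following properties.
\begin{enumerate}
\item The quantities $m$ and $\chi-\sum c_e\beta_e$ are linear functions of $z$, and the law of $(m,\chi)$ under $\PP_{\Delta(\mathcal R)}$ is proportional to $\Dh(\mathcal R)$.
\item If $\mathcal R'\subset\mathcal R$ is a subalgebra of the same kind and of the same transcendence degree, then $\Delta(\mathcal R')\subset\Delta(\mathcal R)$. Its probability is at least the ratio of the masses of $\Dh(\mathcal R')$ and $\Dh(\mathcal R)$.
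\item Let $\sigma$ be a cocharacter of $\mathbb T$ and $\kappa$ a linear form in $m$. If $\psi(g\,t^\sigma,\cdot)=t^{\kappa(m)}\psi(g,\cdot)$ for all $\psi\in\mathcal R_m$, then on $\Delta(\mathcal R)$
\[
\kappa(m)=\langle\sigma,\chi\rangle-\sum_ec_e\langle\sigma,\beta_e\rangle .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
A nonzero $\psi\in\mathcal R_{m,\chi}$ is determined by the Taylor series of $\psi(\exp\sum\xi_eE_e,\cdot)$. Among its monomials of lowest total degree, let $\xi^c$ be the lexicographically first. The coefficient of $\xi^c$ is a function on $\Gamma$. Let $v$ be its value under a fixed flag valuation at a smooth point of $\Gamma$.

The map $\psi\mapsto(m,\chi,c,v)$ is a valuation with one-dimensional leaves, and its values are bounded linearly in $\deg(m)$. Let $\Delta(\mathcal R)$ be the closed cone generated by the semigroup of values, with $z=(m,\chi-\sum c_e\beta_e,v)$. By \cite{KK}, the rescaled counting measure of the semigroup converges to the Lebesgue measure of this cone, normalized by the lattice that the semigroup generates. This gives (1). It also gives (2), since the lattice of $\mathcal R'$ is contained in that of $\mathcal R$.

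On weight vectors, the infinitesimal left translation by $E_e$ acts as $\partial/\partial\xi_e$ plus operators which do not lower the degree in $\xi$. So if $c_e>0$, it sends $\psi$ to a function of value $(m,\chi-\beta_e,c-\mathbf 1_e,v)$. Hence the cone is stable under each projection which sets one $c_e$ to zero, and it is down-closed by convexity. We get (3) by conjugating $\exp\sum\xi_eE_e$ by $t^\sigma$.
\end{proof}

\section{Random monomials}

\subsection{Regularity of the exponents}
Cut $\{1,\ldots,n\}$ into $m$ intervals of nearly equal lengths, and let $\Pi_m$ be the operator which averages a vector over each interval.

\begin{lemma}\label{Lem_smooth}
There is an absolute constant $C$ such that, for every nonnegative combination $f\in\mathcal H_n$ of Schubert polynomials,
\[
\E\|\alpha-\Pi_m\alpha\|_1\le C\big(n^2/m+mn^{3/2}\big).
\]
In particular {\rm(H)} implies $\sum_a\Var(\alpha_a)=o(n^3)$.
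\end{lemma}

\begin{proof}
Schubert polynomials are sums of Demazure characters \cite{RS}. So we may assume that $f$ is the character of a subspace $W$, stable under the raising operators, of a unitary irreducible $U(n)$-module whose highest weight $\lambda$ has parts in $[0,n]$.

Fix $a<b$, let $E$ be the corresponding raising operator and put $h=\alpha_a-\alpha_b$. Let $W_i$ be the subspace of $W$ where $h=i$, let $d_i$ be its dimension, and let $q_i$ be the squared Hilbert--Schmidt norm of $E$ on $W_i$. Since $EW_{i-2}\subset W_i$, the squared norm of $E^*$ on $W_i$ is at least $q_{i-2}$. The relation $[E,E^*]=h$ thus gives
\[
q_i\ge q_{i-2}-i\,d_i .
\]
Summing over $i$ yields $\E h\ge0$. Iterating for $i<0$ yields $\sum_iq_i\ge\frac12\sum_{i<0}i^2d_i$. With $\varrho$ the Weyl vector, the Casimir operator shows that $2\sum_{a<b}E^*E\le\|\lambda+\varrho\|^2\le3n^3$. Therefore
\[
\sum_{a<b}\E(\alpha_b-\alpha_a)_+^2\le3n^3,\qquad\text{so}\qquad\sum_{a<b}\E(\alpha_b-\alpha_a)_+\le2n^{5/2}.
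\]
Now write $|\alpha_a-\alpha_b|=(\alpha_a-\alpha_b)+2(\alpha_b-\alpha_a)_+$ and average over the pairs in a common interval. The means $\E\alpha_a$ are nonincreasing and lie in $[0,n]$, so the first term contributes $O(n^2/m)$. The second contributes $O(mn^{3/2})$.

Under (H), we have $\E\|\Pi_m(\alpha-\E\alpha)\|_1=o(n^2)$ for each fixed $m$. Hence $\E\|\alpha-\E\alpha\|_1=o(n^2)$, and we conclude since $0\le\alpha_a\le n$.
\end{proof}

\subsection{Concentration for one Schubert polynomial}

\begin{proposition}\label{Prop_H}
If $u_n\in S_n$ has at most one descent, or converges to an indecomposable permuton $\mu$, then $\Sch_{u_n}$ satisfies {\rm(H)}.
\end{proposition}

\begin{proof}
In the first case $\Sch_{u_n}$ is a Schur polynomial. The exponents of its variables are exchangeable with constant sum, hence nonpositively correlated, and the variances in (H) are at most $n^3$.

In the second case write $u=u_n$. We embed $\C[X_u]$ in $\C[B_-\times B_-]$ through $(b,b')\mapsto b\,u\,{}^tb'$ and apply Proposition \ref{Prop_cone}, with $\deg$ the total degree. The weight $\chi=(\rho,\rho')$ records the row and column degrees. Its law has Laplace transform proportional to $\Sch_u(x|y)/\prod(x_a+y_b)$. So it is the law of the row and column sums of a matrix with zeros on a uniform reduced pipe dream $P$ of $u$ and independent standard exponential entries elsewhere. Let $\alpha$ and $\alpha'$ count the crosses of $P$ by rows and by columns. They are the random exponents of $\Sch_u$ and $\Sch_{u^{-1}}$, and
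\[
\sum_a\E|\rho_a+\alpha_a-n|+\sum_a\E|\rho'_a+\alpha'_a-n|=O(n^{3/2}).
\]

In the first factor $B_-$, lowering $c_{(a,b)}$ lowers $\rho_a$ by the same amount. As $\rho\ge0$ on the cone, we get $\sum_bc_{(a,b)}\le\rho_a$. The same holds in the second factor, so $\Sigma\le\E\sum_a(\rho_a^2+\rho_a'^2)=O(n^3)$.

For $I\subset\{1,\ldots,n\}$, the cocharacter $(\mathbf 1_I,-\mathbf 1_{u(I)})$ fixes the point $u$. Proposition \ref{Prop_cone}(3) with $\kappa=0$ and Lemma \ref{Lem_Knothe}(2) show that
\begin{equation}\label{rowcol}
\sum_{a\in I}(\alpha_a-\alpha'_{u(a)})\ \text{ is within }O(n^{3/2})\text{ of its mean in }L^1.
\end{equation}

Put $\delta_n(x)=(\alpha_{\lceil nx\rceil}-\E\alpha_{\lceil nx\rceil})/n$, and define $\delta_n'$ likewise. These functions are bounded by $1$. Let $(\delta,\delta')$ be a subsequential limit in law for the weak topology of $L^2$. Apply (\ref{rowcol}) to the $m^2$ sets $I=J\cap u^{-1}(J')$, where $J$ and $J'$ are two of the $m$ intervals. Together with Lemma \ref{Lem_smooth}, this gives
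\[
\E\int|\Pi_m\delta(x)-\Pi_m\delta'(y)|\,d\mu(x,y)=O(1/m).
\]
Letting $m\to\infty$, we get $\delta(x)=\delta'(y)$ for $\mu$-almost all $(x,y)$. So $\delta$ is constant, and it vanishes because $\sum\alpha_a$ is deterministic. Hence $\delta_n\to0$ weakly in probability, which gives (H).
\end{proof}

\section{The functions $m_j$}

In this section $\varepsilon\in(0,1)$ is fixed.

\subsection{Definition and drift}
Let $\mathcal C=\{\lambda_1\ge\cdots\ge\lambda_n\ge0\}\subset\mathbb R^n$ and
\[
D(\lambda)=\prod_{a<b}\frac{\lambda_a-\lambda_b}{b-a}.
\]
Write $\partial_i=\partial/\partial\lambda_i$. For every polynomial $g$ we have $\int_{\Fl_n}g(\eta)e^{\langle\lambda,\eta\rangle}=g(\partial)D$. In particular $\Sch_v(\partial)D\ge0$ on $\mathcal C$. For $f\in\mathcal H_n$ set
\[
\theta_{f,u}=\big(\Sch_u(x|\partial)D\big)\big(f_u(\partial)D\big),\qquad
\langle\psi\rangle_f=\varepsilon^{n^2}\sum_{u\in S_n}\int_{\mathcal C}\psi(u,\lambda)\,\theta_{f,u}(\lambda)\,e^{-\varepsilon|\lambda|}d\lambda .
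\]

\begin{lemma}\label{Lem_ibp}
If $f$ and $x_af$ belong to $\mathcal H_n$ and $\psi$ is a polynomial in $\lambda$, then
\[
\langle\psi\rangle_{x_af}=(x_a+\varepsilon)\langle\psi\rangle_f-\langle\partial_{u(a)}\psi\rangle_f .
\]
Moreover $\langle1\rangle_f=f(x_1+\varepsilon,\ldots,x_n+\varepsilon)$ for all $f\in\mathcal H_n$.
\end{lemma}

\begin{proof}
By (\ref{Newton}) and (\ref{Monk}), $(x_af)_{u'}=z_{u'(a)}f_{u'}+\sum_u\epsilon_a(u,u')f_u$. A second use of (\ref{Monk}) gives
\[
\sum_u\Sch_u(x|z')\,(x_af)_u(z)=\sum_u\big(x_a+z_{u(a)}+z'_{u(a)}\big)\,\Sch_u(x|z')f_u(z).
\]
Hence $\sum_u\theta_{x_af,u}=\sum_u(x_a+\partial_{u(a)})\theta_{f,u}$. The first formula follows by integration by parts, provided the boundary terms vanish.

Consider a wall $\lambda_i=\lambda_{i+1}$. If $w=u\cdot v$, then $u^{-1}$ and $v$ cannot both have a descent at $i$. So one of $\Sch_u(x|z)$ and $\Sch_v(z)$ is symmetric in $z_i,z_{i+1}$. The corresponding derivative of $D$ is antisymmetric and vanishes on the wall.

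The wall $\lambda_n=0$ matters only for the terms with $u(a)=n$. If $w=u\cdot v$ for such a $u$, then $w(a)>w(b)$ for $a<b\le n$. So $x_a\Sch_w$ contains the term obtained by exchanging positions $a$ and $n+1$, and no other element of $S_n$ produces this term. Since $x_af\in\mathcal H_n$, we get $c_w=0$. Thus $f_u=0$.

The decomposition $\C[\Mat_n]=\bigoplus V_\lambda\otimes V_\lambda^*$ gives $\langle1\rangle_1=1$. The second formula follows by induction on monomials.
\end{proof}

Now take $x=(1,\ldots,1)$. For $w\in S_n$, the functional $\langle\cdot\rangle_{\Sch_w}/\Sch_w(1+\varepsilon)$ is the expectation for a probability measure $\pi_w$ on pairs $(u,\lambda)$. We define
\[
m_j(w)=\E_{\pi_w}(\lambda_1+\cdots+\lambda_j),\qquad h_{k,j}(w)=\E_{\pi_w}r_u(k,j).
\]
A \emph{Monk step of type $k$} sends $w$ to a random $w'$ with law $\PP_{L_k\Sch_w}$. It goes up in the Bruhat order and transforms $\PP_f$ into $\PP_{L_kf}$.

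\begin{proposition}\label{Prop_drift}\
\begin{enumerate}
\item We have $0\le m_j\le n^2/\varepsilon$ and $|h_{k,j}(w)-r_w(k,j)|\le\sqrt\varepsilon\,n$.
\item For $w\in S_{n-1}$ and a Monk step $w\to w'$ of type $k<n$,
\[
\E\,m_j(w')=m_j(w)-\frac{h_{k,j}(w)}{(1+\varepsilon)k}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1): Expand $\Sch_u(1|z)=\sum_{u=u_1\cdot u'}\Sch_{u_1}(1)\Sch_{u'}(0|z)$. This writes $\theta_{\Sch_w,u}$ as a sum of nonnegative homogeneous functions of degree at most $n^2-n$, whence $\E|\lambda|\le n^2/\varepsilon$.

By Lemma \ref{Lem_ibp} at $x=0$, it also writes $\pi_w$ as a mixture over the factorizations $w=u_1\cdot u_2$, with weights proportional to $\Sch_{u_1}(1)\Sch_{u_2}(\varepsilon)$. The sum of these weights is $(1+\varepsilon)^{\ell(w)}\Sch_w(1)$ for every $\varepsilon$. So $\ell(u_2)$ is binomial, with mean at most $\varepsilon n^2$. In this mixture $w=u\cdot v$ with $u_2=u'\cdot v$.

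If $r_u(k,j)-r_w(k,j)=p$, then $p\ge0$ and $v$ moves at least $p$ entries across $j$ in each direction. Hence $p^2\le\ell(v)\le\ell(u_2)$.

(2): Sum Lemma \ref{Lem_ibp} over $a\le k$, with $\psi=\lambda_1+\cdots+\lambda_j$.
\end{proof}

\subsection{A geometric model}\label{Sub_model}
Let $Y\subset\Fl_n$ be irreducible with class $f$, and let $\widehat Y$ be its affine cone for a very ample class $\omega$ on $\Fl_n$. Let $\mathcal X$ be the closure in $\Mat_n\times\Mat_n\times\widehat Y$ of the set of triples $(S_1,S_2,\widehat y)$ such that $S_1S_2$ is invertible and $\widehat y$ lies over the flag of $S_1S_2$. It is irreducible. Put $R=\C[\mathcal X]$.

The group $H=B_-\times G$ acts by $(bS_1h^{-1},hS_2,\widehat y)$. We denote its weights by $\chi=(\rho,\gamma)$. Thus $\rho_a$ is the degree in row $a$ of $S_1$, and $\gamma_a$ is the degree in row $a$ of $S_2$ minus the degree in column $a$ of $S_1$. Let $d_1,d_2,d_3$ be the degrees in the three factors, and put $\deg=d_1+\varepsilon d_2+Kd_3$ with $K>0$. Let $f^K\in\mathcal H_n$ represent $\sum_iK^{-i}\omega^i[Y]$. It is Schubert positive and tends to $f$ as $K\to\infty$.

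\begin{lemma}\label{Lem_Laplace}
Give the weights $x_a+z_i$, $\varepsilon-z_i$ and $K$ to $(S_1)_{ai}$, $(S_2)_{ib}$ and $\widehat y$ respectively. The leading term of the Hilbert series of $R$ is
\[
\frac{f^K(x_1+\varepsilon,\ldots,x_n+\varepsilon)}{K\prod_{a,i}(x_a+z_i)\prod_i(\varepsilon-z_i)^n}.
\]
\end{lemma}

\begin{proof}
For a fixed flag $y$, impose that row $a$ of $S_1S_2$ lies in $y_a$ for all $a$. These are $\binom n2$ equations, linear in $S_1$ and independent when $S_2$ is invertible. Suppose that the row space $W$ of $S_2$ has codimension $c>0$, and that $W+y_p$ grows at $p=p_1<\cdots<p_c$. The rank of the equations then drops by $\sum(p_i-1)$. This is smaller than the codimension $c^2+\sum(p_i-i)$ of the set of such $S_2$. So the equations define an irreducible and generically reduced complete intersection.

As $y$ runs over $Y$, the equations form a section of a bundle with Euler class $\prod_{a<b}(x_a+\varepsilon-\eta_b)$. The line containing $\widehat y$ contributes the factor $1/(K-\omega)$. The total space is proper and birational over $\mathcal X$, so the formula follows from (\ref{diag}).
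\end{proof}

Fix $j$. The Cauchy decomposition in the variable $S_2$ gives
\[
\C[\Mat_n\times\Mat_n\times\widehat Y]=\bigoplus_\lambda\mathcal A_\lambda .
\]
For $\psi\in R$, let $\nu(\psi)$ be the least $p$ such that $\psi$ has a representative in the sum of the $\mathcal A_\lambda$ with $\lambda_1+\cdots+\lambda_j\le p$. This is a multiplicative filtration, and the graded ring $\mathrm{gr}R$ is finitely generated.

Let $\Gamma$ be the irreducible variety of pairs $(g,\widehat y)$, where $g\in G$ has its flag in $Y$ and $\widehat y$ lies over this flag. For a $j$-subset $I$, let $t^I$ be the diagonal matrix with entries $t$ on $I$ and $1$ elsewhere. For $\psi\in R$, write
\[
\psi(bh^{-1},\,h\,t^Ig,\,\widehat y)=\sum_p\psi_{I,p}\,t^p,\qquad\psi_{I,p}\in\C[H\times\Gamma],
\]
and let $\nu_I(\psi)$ be the degree in $t$. At $t=1$ these points are dense in $\mathcal X$, so $\nu_I$ is defined for $\psi\neq0$. Clearly $\nu_I\le\nu$. We get two algebras $\mathcal R_I\subset\mathcal G_I$, graded by $(d_1,d_2,d_3,p)$:
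\[
(\mathcal R_I)_p=\{\psi_{I,p}:\nu(\psi)\le p\},\qquad(\mathcal G_I)_p=\{\psi_{I,p}:\nu_I(\psi)\le p\}.
\]
Both lie in the algebra generated by all the $t$-coefficients of the generators of $R$, and Proposition \ref{Prop_cone} applies to them. The algebra $\mathcal G_I$ is the graded ring of $R$ for $\nu_I$, while $\mathcal R_I$ is a quotient of $\mathrm{gr}R$.

The next lemma is modelled on Brion's description of Bruhat cells at infinity \cite{Br}.

\begin{lemma}\label{Lem_comp}
Each $\mathcal R_I$ has the dimension of $R$, and $\Dh(\mathrm{gr}R)=\sum_I\Dh(\mathcal R_I)$. After normalization, the law of $p$ under this measure is the law of $\lambda_1+\cdots+\lambda_j$ under $\langle\cdot\rangle_{f^K}$, with $x=(1,\ldots,1)$.
\end{lemma}

\begin{proof}
For $\psi\in\mathcal A_\lambda$ and a diagonal matrix $s$, we have
\begin{equation}\label{top}
\psi(S_1,hsg,\widehat y)=s^\lambda\,\overline\psi(S_1,h,g,\widehat y)+\text{terms lower in the dominance order}.
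\end{equation}
The coefficients $\overline\psi$ are the sections, polynomial in $S_1$ and $\widehat y$, of the line bundle of weight $(\lambda,\lambda)$ on $G/B\times B_-\backslash G$. For $u\in S_n$, let $Z_u\subset\Mat_n\times G/B\times B_-\backslash G\times Y$ be the closure of the set of points
\[
(bh^{-1},\ huB,\ B_-u^{-1}g,\ B_-g),\qquad(b,h)\in H,\quad B_-g\in Y .
\]
It is the product of two varieties. The first is $\{(S_1,h'B):S_1h'\in X_u\}$, with class $\Sch_u(x|\eta')$, where the $\eta'_i$ are the analogues on $G/B$ of the $\eta_i$. The second is a bundle of Schubert varieties of dimension $\ell(u)$ over $Y$. Pulling a class back from $Y$ to this bundle and pushing it forward to $B_-\backslash G$ is the divided difference $f\mapsto f_u$.

So the multigraded ring of the restrictions $\overline\psi|_{Z_u}$ has the dimension of $R$. By asymptotic Riemann--Roch, the $\lambda$-marginal of its Duistermaat--Heckman measure is
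\begin{equation}\label{Zu}
K^{-1}\theta_{f^K,u}(\lambda)\,e^{-\varepsilon|\lambda|}d\lambda .
\end{equation}

Let $I=u^{-1}\{1,\ldots,j\}$ and let $\psi\in\mathcal A_\lambda$ with $\lambda_1+\cdots+\lambda_j=p$. In $\psi_{I,p}$, replace $(b,h)$ by $(b\,usu^{-1},h\,usu^{-1})$. By (\ref{top}), the leading term in $s$ is $s^\lambda\overline\psi|_{Z_u}$. By triangularity, in each multidegree $(d_1,d_2,d_3,p)$ the dimension of $\mathcal R_I$ is at least the sum over $\lambda$ of the dimensions of the spaces of restrictions $\overline\psi$ to the union of the $Z_u$ with $u^{-1}\{1,\ldots,j\}=I$. These $Z_u$ are distinct and irreducible. So $\mathcal R_I$ has the dimension of $R$, and the $p$-marginal of $\Dh(\mathcal R_I)$ dominates the image of the sum of the corresponding measures (\ref{Zu}).

The kernels of the maps $\mathrm{gr}R\to\mathcal R_I$ are distinct primes. Indeed, the $j\times j$ minors of $S_1S_2$ with row set $J$ have a nonzero image in $(\mathcal R_I)_j$ exactly when $J\ge I$ componentwise. Hence $\Dh(\mathrm{gr}R)\ge\sum_I\Dh(\mathcal R_I)$.

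By Lemma \ref{Lem_Laplace}, the left-hand side has mass $K^{-1}\varepsilon^{-n^2}f^K(1+\varepsilon)$. By Lemma \ref{Lem_ibp}, this is also the total mass of the measures (\ref{Zu}). So all the inequalities are equalities.
\end{proof}

\subsection{Concentration of $m_j$}

\begin{theorem}\label{Th_mj}
Under the hypotheses of Theorem \ref{Th_main}, we have, uniformly in $j$,
\[
\E\,|m_j(w_n)-\E m_j(w_n)|=o(n^2).
\]
\end{theorem}

\begin{proof}
We use \S\,\ref{Sub_model} with $f=f_n$. We choose $K=K(n)$ so large that replacing $f^K$ by $f$ changes the moments considered below by $o(1)$. Write $\PP$ and $\E$ for the normalized measure $\sum_I\Dh(\mathcal R_I)$, regarded as the law of $(I,d_1,d_2,d_3,p,\rho,\gamma)$. Put $\Delta_I=\Delta(\mathcal G_I)$ and $A_I=\Delta(\mathcal R_I)$. Then:
\begin{itemize}
\item $A_I\subset\Delta_I$ has probability at least $\PP(I)$;
\item $\PP_{A_I}$ induces the conditional law given $I$;
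\item the weights $(\rho,\gamma)$ have the same law under $\PP_{\Delta_I}$ as under $\PP$.
\end{itemize}

\emph{Step 1: the weights.} Lemma \ref{Lem_Laplace} at $z=0$ shows that $\rho_a$ is a Gamma variable of random parameter $n-\widetilde\alpha_a$, where $\widetilde\alpha$ is a binomial thinning of $\alpha$. So $\E\rho_a^2=O(n^2)$, and $\sum_a\Var(\rho_a)=o(n^3)$ by Lemma \ref{Lem_smooth}. The same lemma at $x=1$ shows that each $\gamma_a$ is the difference of two independent Gamma variables of parameter $n$, with rates $\varepsilon$ and $1$. Fourth moments give $\E\max_a(\gamma_a-\E\gamma_a)^2=O(n^{3/2})$. Consequently
\begin{equation}\label{weights}
\E\|\rho+\gamma-\E(\rho+\gamma)\|_1=o(n^2).
\end{equation}
Since $d_1=\sum\rho_a$ and $d_2=\sum(\rho_a+\gamma_a)$, we also have $\E(d_1+d_2)^2=O(n^4)$.

\emph{Step 2: the coordinates $c_e$.} For the roots of $B_-$ we have $\sum_bc_{(a,b)}\le\rho_a$, as in Proposition \ref{Prop_H}. For the roots of $G$, fix a subset $J$. Lowering to zero all the $c_{(a,b)}$ with $a\in J$ and $b\notin J$ lowers $\sum_{a\in J}\gamma_a$ by their sum. As $\sum_{a\in J}\gamma_a$ stays in $[-d_1,d_2]$, this sum is at most $d_1+d_2$. Averaging over $J$, the sum of all the $c_e$ attached to $G$ is at most $4(d_1+d_2)$. So Lemma \ref{Lem_Knothe}(3) gives, on $\Delta_I$ and on $A_I$,
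\[
\Sigma\le3\sum_a\sd(\rho_a)\,\E\rho_a+12\max_a\sd(\gamma_a)\,\E(d_1+d_2),
\]
with moments taken on the cone in question. Conditioning on $I$ lowers variances on average. By Step 1 and the Cauchy--Schwarz inequality,
\begin{equation}\label{Sigma}
\max_I\Sigma(\Delta_I)=o(n^3),\qquad\sum_I\PP(I)\,\Sigma(A_I)=o(n^3).
\end{equation}

\emph{Step 3: upper bound for the mean.} Multiplying $(b,h)$ on the right by $(s^I,s^I)$ amounts to replacing $t$ by $st$. By Proposition \ref{Prop_cone}(3), we have on $\Delta_I$
\begin{equation}\label{linear}
p=\sum_{a\in I}(\rho_a+\gamma_a)-\sum_ea_ec_e,\qquad a_e\in\{-1,0,1\}.
\end{equation}
Let $p^*=\max_I\E_{\Delta_I}p$. By (\ref{linear}) and Lemma \ref{Lem_Knothe}(1),
\[
\E_{A_I}p\le p^*+\|\E(\rho+\gamma\mid I)-\E(\rho+\gamma)\|_1+4\Big(\big(\Sigma(A_I)+\Sigma(\Delta_I)\big)\log\frac1{\PP(I)}\Big)^{1/2}.
\]
We average over $I$. The entropy of $I$ is at most $n\log2$, so (\ref{weights}) and (\ref{Sigma}) give $\E p\le p^*+o(n^2)$.

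\emph{Step 4: the lower tail.} Choose $I$ attaining $p^*$. By (\ref{weights}), (\ref{Sigma}), (\ref{linear}) and Lemma \ref{Lem_Knothe}(2), we have $\E_{\Delta_I}|p-p^*|=o(n^2)$. Since $\nu\ge\nu_I$ on $R$, the law of $p$ under $\PP$ stochastically dominates its law under $\PP_{\Delta_I}$. Hence $\E(p^*-p)_+=o(n^2)$.

Steps 3 and 4 give $\E|p-p^*|=o(n^2)$. By Lemma \ref{Lem_comp}, the law of $p$ is, up to the choice of $K$, the mixture over $w\sim\PP_f$ of the laws of $\lambda_1+\cdots+\lambda_j$ under $\pi_w$. Jensen's inequality now gives $\E|m_j(w_n)-p^*|=o(n^2)$.
\end{proof}

\section{Monk walks and the law of large numbers}

We now prove Theorem \ref{Th_main}(1). Fix an integer $m\ge2$ and put
\[
\varepsilon=m^{-6},\quad n'=n+\lceil n/m\rceil,\quad\mathcal K=\{\lfloor in/m\rfloor:1\le i\le m\},\quad l=\lfloor n/(2m^2)\rfloor .
\]
Let $s=\lfloor cn^2\rfloor$ and $S=(m^3+1)s$, where $c=c(m)>0$ is so small that $4e^2S\le l^2$ for large $n$. A \emph{round} consists of $s$ Monk steps of each type $k\in\mathcal K$. We start from $w_n$. The law of the walk depends only on the number of steps of each type, and not on their order.

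\begin{lemma}\label{Lem_stay}
With probability $1-o(1)$, a walk with at most $S$ steps of each type stays in $S_{n'-1}$. If $s_k\le m^3s$ for all $k\in\mathcal K$, then the truncation of $f_n\prod_kL_k^{s_k}$ to rank $n'$ is, for large $n$, an irreducible class, and these classes satisfy {\rm(H)}.
\end{lemma}

\begin{proof}
The walk is increasing, so it suffices to consider its endpoint after exactly $S$ steps of each type. Expand $L_k^S$ in the Schur polynomials $s_\kappa(x_1,\ldots,x_k)$. Evaluation at $1$ gives $\kappa$ the law of the Robinson--Schensted shape of a uniform word of length $S$ in $k$ letters. Counting weakly increasing subwords and using $l\le k$, we get
\[
\PP(\kappa_1\ge l)\le\binom Sl\binom{l+k}lk^{-l}\le\Big(\frac{2e^2S}{l^2}\Big)^l\le2^{-l}.
\]
When all $m$ shapes have $\kappa_1<l$, the product of their Schur polynomials with $f_n$ involves only $x_1,\ldots,x_n$ and has degree at most $n-a+ml$ in $x_a$. So it lies in $\mathcal H_{n'-1}$. This proves the first claim.

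Irreducibility now follows from Lemma \ref{Lem_irr}(1) and (3). Multiplication by $\prod L_k^{s_k}$ adds $O(n^2)$ to the variances in (H). Truncation conditions on an event of probability $1-o(1)$, and so preserves (H).
\end{proof}

Let $w^{(i)}$ be the position after $i$ rounds. The sum of the $\E r_{w^{(i)}}(k,j)$ over $(k,j)\in\mathcal K^2$ is nonincreasing in $i$ and lies in $[0,m^2n]$. So there is $i<m^3$ such that
\begin{equation}\label{pigeon}
\sum_{k,j\in\mathcal K}\E\big(r_{w^{(i)}}(k,j)-r_{w^{(i+1)}}(k,j)\big)\le\frac nm .
\end{equation}
Put $w^+=w^{(i)}$. Fix $k,j\in\mathcal K$, and let $v_0=w^+,v_1,\ldots,v_s$ be obtained by $s$ steps of type $k$.

Take the functions $m_j$ and $h_{k,j}$ in rank $n'$, extended by zero outside $S_{n'}$. By Proposition \ref{Prop_drift} and Lemma \ref{Lem_stay}, we have in $L^1$
\[
Q:=\frac1s\sum_{t<s}\E\big(h_{k,j}(v_t)\mid v_0\big)=\frac{(1+\varepsilon)k}s\Big(m_j(v_0)-\E\big(m_j(v_s)\mid v_0\big)\Big)+o(n).
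\]
By Theorem \ref{Th_mj} and Lemma \ref{Lem_stay}, both $m_j(v_0)$ and $m_j(v_s)$ are within $o(n^2)$ of constants in $L^1$. Since $k/s=O(1/n)$, there is a constant $a_{k,j}$ with $\E|Q-a_{k,j}|=o(n)$.

On the other hand, $r_{v_t}$ is nonincreasing in $t$, and the $s$ steps can be completed to a round. So Proposition \ref{Prop_drift}(1) gives
\[
\E|Q-r_{w^+}(k,j)|\le\sqrt\varepsilon\,n'+\E\big(r_{w^{(i)}}(k,j)-r_{w^{(i+1)}}(k,j)\big)+o(n).
\]
Summing over $\mathcal K^2$ and using (\ref{pigeon}), we get
\[
\E\max_{k,j\in\mathcal K}|r_{w^+}(k,j)-a_{k,j}|\le\frac{3n}m+o(n).
\]

Choose a value $w^*\in S_{n'}$ of $w^+$ for which this maximum is at most $4n/m$. Let $\overline w\in S_n$ be the pattern of its first $n$ entries. Passing from $w^*$ to $\overline w$ changes the ranks by $O(n/m)$ and the length by $O(n^2/m)$. Also $0\le\ell(w^*)-\ell(w_n)\le mS\le n^2/m$. Finally $r_{w^+}\le r_{w_n}$, and rank functions are $1$-Lipschitz in each variable. Hence, for large $n$,
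\[
|\ell(\overline w)-\ell(w_n)|\le\frac{Cn^2}m,\qquad\E\max(r_{\overline w}-r_{w_n})\le\frac{Cn}m,
\]
with $C$ absolute. The maximum is nonnegative, since the ranks agree at $(n,n)$. Letting $m$ tend to infinity slowly with $n$ proves Theorem \ref{Th_main}(1).\qed

\section{Some consequences}

\subsection{Limit permutons}

\begin{proof}[Proof of Theorem \ref{Th_main}(2)]
By (1), almost surely $\Phi=F_\mu-F_{\overline\mu}\ge0$. By (\ref{length}) and the symmetry of $\int F_\mu\,d\overline\mu$,
\[
\int\Phi\,d(\mu+\overline\mu)=\int F_\mu\,d\mu-\int F_{\overline\mu}\,d\overline\mu=0 .
\]
So both measures are supported on the closed set $Z=\{\Phi=0\}$.

Disintegrate $\mu$ and $\overline\mu$ along the first coordinate. Then $\partial_x\Phi(x,y)=(\mu_x-\overline\mu_x)[0,y]$ almost everywhere. As $\Phi$ is Lipschitz, this function vanishes almost everywhere on $Z$. It has bounded variation in $y$, so its derivative in $y$ also vanishes almost everywhere on $Z$. That derivative is the difference of the densities of the absolutely continuous parts of $\mu$ and $\overline\mu$. Both densities vanish off $Z$, so they are equal.
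\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_main}(3)]
By compactness it suffices to show that $\mu=\overline\mu$ in (2). If the minimal and maximal corners of a rectangle lie in $Z$, then $\Phi\ge0$ shows that its $\mu$-measure is at most its $\overline\mu$-measure.

Let $\Lambda$ be a compact totally ordered subset of the support of $\mu$. Cut $\Lambda$ into small pieces according to the value of $x+y$. Their bounding rectangles are of the above kind, have disjoint interiors, and shrink to $\Lambda$. Hence $\mu(\Lambda)\le\overline\mu(\Lambda)$. When the number of descents is bounded, $\mu$ is carried by finitely many compact totally ordered sets. By inner regularity $\mu\le\overline\mu$, so the two are equal.
\end{proof}

\begin{example}\label{Ex}
The relations in Theorem \ref{Th_main}(1) do not by themselves determine the singular part of a permuton. In $S_{2m}$, the permutation $(m,\ldots,1,2m,\ldots,m+1)$ lies below $(m+1,\ldots,2m,1,\ldots,m)$. Their lengths are $m^2-m$ and $m^2$, and their limit permutons differ.
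\end{example}

\subsection{Products of Schubert polynomials}

\begin{proof}[Proof of Corollary \ref{Cor_prod}]
The product is an irreducible class by Lemma \ref{Lem_irr}(2). Its random exponent is the sum of independent random exponents of the factors, so (H) follows from Proposition \ref{Prop_H}. Uniform random permutations converge almost surely to Lebesgue measure, which is indecomposable.
\end{proof}

For instance, the terms of a product
\[
s_{\lambda^{(1)}}(x_1,\ldots,x_{k_1})\cdots s_{\lambda^{(q)}}(x_1,\ldots,x_{k_q})
\]
have their descents in $\{k_1,\ldots,k_q\}$. If the $k_i$ and the parts of the $\lambda^{(i)}$ are $O(n)$, Theorem \ref{Th_main}(3) shows that the whole rank function of a random term concentrates. When the $k_i$ are equal, this is the concentration proved in \cite{BG}.

\section{Perspectives}

Several questions remain open. We expect (H) to hold for every sequence of Schubert polynomials, which would extend Corollary \ref{Cor_prod} to all products. We also expect that the ambiguity of Example \ref{Ex} never occurs under $\PP_f$. It would then be interesting to show that the limit depends only on the permutons of the factors, and to compute this analogue of free convolution. Finally, one can ask for the same theorem for all $k$-Littlewood--Richardson coefficients and the morphisms of \cite{LT}, as $k$ tends to infinity. This would require an affine version of the variety $\mathcal X$.

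\end{document}
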